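\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Uniqueness of Shalika functionals: a direct proof]
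{Uniqueness of Archimedean Shalika functionals\\ (a direct proof)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aizenbud, Gourevitch and Jacquet that
an irreducible Casselman--Wallach representation of $\GL_{2n}(\R)$ or
$\GL_{2n}(\C)$ has at most one Shalika functional up to a scalar. We verify
the Gelfand--Kazhdan criterion for the Shalika subgroup itself, using the
Casimir operator and linear algebra. Linear periods, zeta integrals and
Fourier transforms are not used. The same argument covers twisted Shalika
functionals.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $G=\GL_{2n}(F)$, where $F$ is the field of real or of complex numbers.
Fix a continuous character $\eta:F^\times\to\C^\times$. The Shalika subgroup
$S\subset G$ and its character $\chi$ are
\[
S=\left\{\mat hA0h : h\in\GL_n(F),\ A\in\Mat_n(F)\right\},\qquad
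\chi\mat hA0h=\eta(\det h)\exp\bigl(2\pi i\re\tr(h^{-1}A)\bigr).
\]
For a representation $(\pi,V)$ of $G$, let $\Hom_S(\pi,\chi)$ be the space of
continuous linear forms $\phi$ on $V$ with $\phi\circ\pi(s)=\chi(s)\phi$ for
all $s\in S$. When $\eta=1$, its elements are the \textbf{Shalika
functionals}.

\begin{theorem}\label{main}
For every irreducible admissible smooth Fr\'echet representation $\pi$ of $G$
we have $\dim\Hom_S(\pi,\chi)\le1$.
\end{theorem}

This is due to Aizenbud, Gourevitch and Jacquet \cite{AGJ} for $\eta=1$, and
to Chen and Sun \cite{CS} in general. Both papers follow the $p$-adic proof of
Jacquet and Rallis \cite{JR}. They use the zeta integrals of \cite{FJ} to turn
a Shalika functional into a linear period, that is, a functional equivariant
under $\GL_n(F)\times\GL_n(F)$. The theta correspondence gives another passage
between the two kinds of functionals \cite{Gan,Geng}. In either case one still
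needs the uniqueness of linear periods, which is a substantial theorem. It is
proved by generalized Harish-Chandra descent and Fourier analysis in
\cite{AG,CS,Weng}, and by Gaussian test functions and the invariant theory of
quivers in \cite{LX}.

Over finite and non-Archimedean fields, Nien \cite{Nien} and Naor \cite{Naor}
worked directly with the double cosets of $S$; the second paper fills a gap in
the first. Over $\R$ and $\C$ one must also deal with derivatives transversal
to the double cosets, and we know of no earlier direct proof for general $n$.

The proof below takes only two facts from representation theory: the
Gelfand--Kazhdan criterion, and the description of the contragredient by the
inverse transpose. Both are already used in proving the uniqueness of linear
periods. We need no descent, no induction on $n$, and no list of the double
cosets.

\subsection{Structure of the proof}
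We must show that an $S\times S$-equivariant generalized eigenfunction of the
Casimir operator is invariant under a suitable transposition. This is easy on
a Zariski open set of \emph{regular} elements. It remains to see that a
non-zero equivariant eigenfunction cannot vanish on that set.

Let $Y$ be the generic part of the Zariski closure of its support. The Casimir
equation forces $\tr(\xi^2)=0$ for every vector $\xi$ conormal to $Y$.
Equivariance forces the equations
\[
eq+qe=1=e'q+qe',\qquad\text{where } e=\smat0100,\quad e'=geg^{-1},
\]
to have a solution $q$ for every $g\in Y$. The main observation is that
$[q,x]$ is then conormal to $Y$ for every $x$ commuting with $e$ and $e'$.
Outside the open Bruhat cell, this gives an explicit conormal vector with
$\tr(\xi^2)\ne0$. Inside the open cell, two Jordan blocks with a common
eigenvalue give such a vector. Hence $Y$ contains a regular element.

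\subsection{Structure of the paper}
The notation and the quoted results are in \S\ref{prel}. The two constraints
on $Y$ are derived in \S\ref{support}, and \S\ref{geometry} shows that they
produce a regular element. Theorem \ref{main} is deduced in \S\ref{end}.

\subsection{Acknowledgements}
The general method is that of Gelfand and Kazhdan \cite{GK}. The use of the
Casimir operator to control transversal derivatives is due to Shalika
\cite{Sh}. The two constraints in \S\ref{support} are forms of the vanishing
criteria that Jiang, Sun and Zhu \cite[\S3]{JSZ} call \emph{metrical
properness} and \emph{unipotent $\chi$-incompatibility}; we include their
proofs. Lemma \ref{cyclic} adapts a familiar way of discarding
non-distinguished nilpotent orbits, cf.\ \cite{AS}. The part that we believe
to be new is the treatment of the complement of the open cell in Lemmas
\ref{conormal} and \ref{singular}.

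\section{Preliminaries and notation}\label{prel}

\subsection{Notation}
\begin{itemize}
\item Elements of $\g=\Mat_{2n}(F)$ are written in $n\times n$ blocks. We put
$\{x,y\}=xy+yx$ and
\[
e=\mat0100,\qquad f=\mat0010,\qquad e_g=geg^{-1},\qquad f_g=gfg^{-1}
\quad(g\in G).
\]
Thus $\{e,f\}=1$, and $S$ is the centralizer of $e$ in $G$.

\item The Lie algebra $\s$ of $S$ consists of the matrices
$x=\smat\alpha\beta0\alpha$, and $\tr(xf)=\tr\beta$ for such $x$. The
orthogonal complement of $\s$ for the form $\tr(xy)$ is
\begin{equation}\label{perp}
\s^\perp=\left\{\smat\alpha\beta0{-\alpha}\right\}
=\{\xi\in\g:\{e,\xi\}=0\}.
\end{equation}

\item $\s_g=\s\cap g\s g^{-1}$ is the algebra of matrices commuting with both
$e$ and $e_g$.

\item $c(g)\in\Mat_n(F)$ is the lower left block of $e_g$. Its conjugacy class
depends only on $SgS$, and
\begin{equation}\label{zc}
\{e,e_g\}=\mat{c(g)}{*}{0}{c(g)}.
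\end{equation}

\item A square matrix is \emph{cyclic} if its minimal and characteristic
polynomials coincide. We call $g\in G$ \emph{regular} if $c(g)$ is invertible
and cyclic. The regular elements form a Zariski open set $G^{\rm reg}$.

\item For $b\in\GL_n(F)$ put $m(b)=\smat01b0$. Then $e_{m(b)}=\smat00b0$, so
$c(m(b))=b$.

\item $\Omega\subset G$ is the open Bruhat cell, consisting of the matrices
with invertible lower left block. The map $(s,b,A)\mapsto s\,m(b)\smat1A01$ is
a diffeomorphism from $S\times\GL_n(F)\times\Mat_n(F)$ onto $\Omega$. Since
$c(g)$ is the product of the lower left blocks of $g$ and $g^{-1}$, every $g$
with $c(g)$ invertible lies in $\Omega$.

\item $\sigma$ is the anti-involution of $G$ given by
\[
\sigma\mat ABCD=\mat{D^\top}{B^\top}{C^\top}{A^\top},
\qquad\text{that is,}\quad\sigma(g)=m(1)\,g^\top m(1)^{-1}.
\]
It preserves $S$ and $\chi$, and $\sigma(m(b))=m(b^\top)$.
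\end{itemize}

We use the following elementary fact several times. Suppose that a system of
linear equations depends smoothly on a parameter, is always solvable, and has
constant rank. Then any solution at one value of the parameter extends to a
smooth family of solutions nearby.

\subsection{Generalized functions}
A generalized function on a manifold is a continuous linear form on the
compactly supported smooth densities. Generalized functions pull back along
submersions, and the pull-back along a surjective submersion is injective. We
call a generalized function $T$ on $G$ \emph{equivariant} if
\[
T(s_1gs_2)=\chi(s_1)\chi(s_2)T(g)\qquad(s_1,s_2\in S).
\]
Let $\Delta$ be the Casimir operator of the real Lie group $G$ for the form
$\re\tr(xy)$. It is the Laplacian of a bi-invariant pseudo-Riemannian metric.
Since $\sigma$ is an isometry, $\Delta$ commutes with $T\mapsto T\circ\sigma$.

For an $F$-analytic submanifold $Y\subset G$ and $g\in Y$, put
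\[
N_gY=\{\xi\in\Mat_{2n}(\C):\tr(\xi X)=0\text{ for all }X\in(T_gY)g^{-1}\}.
\]
This is the conormal space of $Y$ if $F=\C$, and its complexification if
$F=\R$. In both cases it is a complex vector space. Hence the principal symbol
$\re\tr(\xi^2)$ of $\Delta$ vanishes on the conormal space if and only if
$\tr(\xi^2)$ vanishes on $N_gY$.

\subsection{Admissible representations}
As in \cite{AGJ}, admissible smooth Fr\'echet representations are understood
to have moderate growth. The irreducible ones are thus the irreducible
Casselman--Wallach representations. Let $\pi$ be one of them and
$\widetilde\pi$ its contragredient. The Gelfand--Kazhdan criterion, applied to
the pairs $(S,\chi)$ and $(S,\chi^{-1})$, gives the following.

\begin{theorem}[{\cite[Theorem 2.3(a)]{SZ}}]\label{GKcrit}
Suppose that $T\circ\sigma=T$ for every equivariant generalized function $T$
on $G$ that is an eigenvector of $\Delta$. Then
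\[
\dim\Hom_S(\pi,\chi)\cdot\dim\Hom_S(\widetilde\pi,\chi^{-1})\le1.
\]
\end{theorem}

The second fact is a standard consequence of Harish-Chandra's theory of
characters.

\begin{theorem}[see {\cite[\S2]{AGS}}]\label{dual}
The representation $g\mapsto\pi((g^\top)^{-1})$ is isomorphic to
$\widetilde\pi$.
\end{theorem}

\section{The support of an equivariant eigenfunction}\label{support}

\begin{definition}
A \emph{carrier} is a non-empty $F$-analytic submanifold $Y\subset G$ with
$SYS=Y$ that satisfies the following conditions.
\begin{enumerate}
\item[(C1)] The dimension of $\s_g$ is the same for all $g\in Y$.
\item[(C2)] $\tr(\xi^2)=0$ for all $g\in Y$ and $\xi\in N_gY$.
\item[(C3)] For every $g\in Y$ there is $q\in\g$ such that
\begin{equation}\label{q}
\{e,q\}=\{e_g,q\}=1.
\end{equation}
\end{enumerate}
\end{definition}

\begin{theorem}\label{exists}
Let $T\ne0$ be an equivariant generalized function on $G$ with
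$\Delta T=\mu T$ for some $\mu\in\C$. Then the Zariski closure of $\supp T$ in
$G$, taken over $F$, contains a carrier.
\end{theorem}

We begin by saying what happens when \eqref{q} cannot be solved.

\begin{lemma}\label{nilp}
If \eqref{q} has no solution, then there is a nilpotent $x\in\s_g$ with
$\tr(x(f-f_g))=1$.
\end{lemma}

\begin{proof}
By \eqref{perp}, the set of solutions of \eqref{q} is
$(f+\s^\perp)\cap(f_g+g\s^\perp g^{-1})$. If it is empty, then $f-f_g$ does
not lie in $\s^\perp+g\s^\perp g^{-1}=\s_g^\perp$. So $\tr(x(f-f_g))=1$ for
some $x\in\s_g$.

If $y=\smat\alpha\beta0\alpha\in\s$ is semisimple, then $\ker e$ has a
$y$-stable complement $\{(Av,v):v\in F^n\}$. This means that
$\beta=A\alpha-\alpha A$, so $\tr(yf)=0$. The semisimple part $x_s$ of $x$
lies in $\s_g$. Taking $y=x_s$ and $y=g^{-1}x_sg$ gives $\tr(x_s(f-f_g))=0$.
We may therefore replace $x$ by $x-x_s$.
\end{proof}

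\begin{proof}[Proof of Theorem \ref{exists}]
Let $Z$ be the Zariski closure. Among the smooth points of $Z$ of top
dimension, let $Y$ be the set where $\dim\s_g$ is smallest. It is a non-empty
$F$-analytic submanifold with $SYS=Y$, and it satisfies (C1). It is Zariski
open in $Z$, so $Y\cap\supp T$ is Zariski dense in $Y$.

The conditions in (C2) and (C3) are Zariski closed conditions on $g\in Y$.
Indeed, $N_gY$ is spanned by the differentials of generators of the ideal of
$Z$, and the linear system \eqref{q} has constant rank $\dim(\s+g\s g^{-1})$
on $Y$. So it suffices to check them at a point $g_0\in Y\cap\supp T$.

Choose real coordinates $(y,u)$ near $g_0$ in which $Y=\{u=0\}$, and regard
$y$ as a point of $Y$. Near $g_0$ the support of $T$ lies in $Y$. By
\cite[Theorem 2.3.5]{Hor}, on a small neighbourhood of $g_0$ there is a unique
finite expansion
\[
T=\sum_{|\nu|\le k}T_\nu(y)\,\partial_u^\nu\delta(u).
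\]
We call $|\nu|$ the \emph{order} of a term. Since $g_0\in\supp T$, we can
shrink the neighbourhood and choose $k$ so that the leading part
\[
P=\sum_{|\nu|=k}T_\nu(y)\,\zeta^\nu
\]
has a non-zero germ at $g_0$. Here $P$ is a generalized function of $y$ with
values in the finite-dimensional space of homogeneous polynomials of degree
$k$ in $\zeta$.

\smallskip
\emph{Condition} (C2). Let $Q_y(\zeta)$ be the principal symbol of $\Delta$
restricted to the conormal space at $y$. The terms of order $k+2$ in
$(\Delta-\mu)T=0$ give $Q_yP=0$. Suppose that $Q_{g_0}\ne0$. Then
multiplication by $Q_y$, from degree $k$ to degree $k+2$, is injective for $y$
near $g_0$, and has a left inverse that is smooth in $y$. Thus $P=0$ near
$g_0$, a contradiction.

\smallskip
\emph{Condition} (C3). Suppose that it fails at $g_0$, and take
$x\in\s_{g_0}$ as in Lemma \ref{nilp}. By (C1), $x$ extends to a smooth family
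$x(y)\in\s_y$. Put $x^*(y)=y^{-1}x(y)y\in\s$. Define a vector field near $g_0$
by
\[
v(g)=x(y)\,g-g\,x^*(y),\qquad g=(y,u).
\]
Equivariance gives $vT=\varphi T$, where
$\varphi(y)=d\chi(x(y))-d\chi(x^*(y))$. Since $x$ is nilpotent, $\eta$ does
not contribute at $g_0$, and $\varphi(g_0)=2\pi i$.

The field $v$ vanishes on $Y$. Hence it equals
$\sum A_{jl}(y)u_l\partial_{u_j}$ plus smooth multiples of fields
$u_l\partial_{y_j}$ and $u_lu_{l'}\partial_{u_j}$, and these last fields lower
the order. The terms of order $k$ in $vT=\varphi T$ therefore give
\begin{equation}\label{lead}
\Bigl(\varphi(y)+\tr A(y)+\sum A_{jl}(y)\,\zeta_j\partial_{\zeta_l}\Bigr)P=0.
\end{equation}
As $x(y)$ and $x^*(y)$ do not depend on $u$, the matrix $A(g_0)$ can be
computed from the field $g\mapsto xg-g\,g_0^{-1}xg_0$. This field is tangent
to $Y$, and its linearization at $g_0$ is $Xg_0\mapsto[x,X]g_0$. So $A(g_0)$
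is the map induced by $\operatorname{ad}x$ on the normal space, and it is
nilpotent. At $g_0$ the operator in \eqref{lead} is thus $2\pi i$ plus a
nilpotent operator. It is invertible for $y$ near $g_0$, and again $P=0$ near
$g_0$, a contradiction.
\end{proof}

\section{Properties of carriers}\label{geometry}

In this section $Y$ is a fixed carrier.

\begin{theorem}\label{meets}
$Y$ contains a regular element.
\end{theorem}

The first lemma produces conormal vectors by differentiating \eqref{q}.

\begin{lemma}\label{conormal}
Let $g\in Y$, let $q$ be any solution of \eqref{q}, and let $x\in\s_g$. Then
$[q,x]\in N_gY$.
\end{lemma}

\begin{proof}
Let $g(t)$ be a curve in $Y$ with $g(0)=g$ and $\dot g(0)=Xg$. By (C1) and
(C3), $q$ extends to a smooth family $q(t)$ of solutions of \eqref{q} at
$g(t)$. Differentiate the identities $\{e,q(t)\}=1$ and
$\{e,g(t)^{-1}q(t)g(t)\}=1$. By \eqref{perp} we obtain
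\[
\dot q(0)\in\s^\perp,\qquad\dot q(0)-[X,q]\in g\s^\perp g^{-1}.
\]
Both spaces are orthogonal to $x$. Hence $\tr(X[q,x])=\tr([X,q]x)=0$.
\end{proof}

\begin{lemma}\label{singular}
The matrix $c(g)$ is invertible for every $g\in Y$.
\end{lemma}

\begin{proof}
Write $e'=e_g$, choose a solution $q$ of \eqref{q}, and put $z=\{e,e'\}$ and
$p=q^2$. Both $z$ and $p$ commute with $e$, $e'$ and $q$. This follows from
$e^2=e'^2=0$ and the identities
\[
[z,q]=[e,\{e',q\}]+[e',\{e,q\}],\qquad[q^2,y]=[q,\{q,y\}].
\]
Write $F^{2n}=E_0\oplus E_1$, with $z$ nilpotent on $E_0$ and invertible on
$E_1$. Both summands are stable under $e$, $e'$ and $q$. By \eqref{zc}, we
have to show that $E_0=0$.

First we arrange that $q^2=0$ on $E_0$. Regard $p$ and $z$ as indeterminates
for a moment, and define $r,r_1\in\Q[p][[z]]$ by $r=(1-zp)^{-1/2}=1+zr_1$.
Then $r^2p-2rr_1+r_1^2z=0$, because its product with $z$ is $1-r^2(1-zp)=0$.
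On $E_0$ these series become finite sums, and the operator
$\tilde q=rq-r_1(e+e')$ satisfies
\[
\{e,\tilde q\}=\{e',\tilde q\}=r-r_1z=1,\qquad
\tilde q^{\,2}=r^2p-2rr_1+r_1^2z=0.
\]
Replace $q$ by $\tilde q$ on $E_0$, and leave it unchanged on $E_1$.

Now $e^2=q^2=0$ and $\{e,q\}=1$ on $E_0$. So $E_0=W\oplus qW$, where $W=eE_0$
and $q:W\to qW$ is an isomorphism with inverse $e$. In the resulting
identification $E_0=W\oplus W$ we have
\[
e=\mat0100,\qquad q=\mat0010,\qquad e'=\mat{a}{1}{-a^2}{-a}
\]
for some endomorphism $a$ of $W$. The form of $e'$ is forced by $\{e',q\}=1$
and $e'^2=0$. Since $z=-\diag(a^2,a^2)$ on $E_0$, the operator $a$ is
nilpotent. Let $\varepsilon$ act on $W$ by alternating signs along the Jordan
chains of $a$, so that $\varepsilon^2=1$ and $\varepsilon a=-a\varepsilon$.
Put
\[
x=\mat{\varepsilon a}{2\varepsilon}{0}{\varepsilon a}\ \text{ on }E_0,
\qquad x=0\ \text{ on }E_1.
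\]
Then $x$ commutes with $e$, and on $E_0$ we find
\[
xe'=e'x=-\mat{\varepsilon a^2}{\varepsilon a}{\varepsilon a^3}{\varepsilon a^2},
\qquad[q,x]=\mat{-2\varepsilon}{0}{0}{2\varepsilon}.
\]
So $x\in\s_g$. Lemma \ref{conormal} and (C2) now give
$0=\tr([q,x]^2)=4\dim E_0$.
\end{proof}

\begin{lemma}\label{cyclic}
The matrix $c(g)$ is cyclic for some $g\in Y$.
\end{lemma}

\begin{proof}
Consider the open subset of $Y$ where $c(g)$ has the largest number of
distinct complex eigenvalues. There the eigenvalues $\lambda_j(g)$ are locally
smooth functions with constant multiplicities. The ranks of the powers of
$c(g)-\lambda_j(g)$ are lower semicontinuous. So on a smaller non-empty open
set $Y'$ the sizes of the Jordan blocks for each $\lambda_j$ are constant. By
Lemma \ref{singular} we have $Y\subset\Omega$. After translating $Y'$ by an
element of $S\times S$, we may assume that it contains a point $g=m(b)$. We
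show that $b$ is cyclic.

Let $g(t)$ be a curve in $Y'$ with $g(0)=g$ and $\dot g(0)=Xg$, and let
$X_{11},X_{22}$ be the diagonal blocks of $X$. The derivative of $c(g(t))$ at
$0$ is the lower left block of $[X,e_g]$, namely $X_{22}b-bX_{11}$. On the
other hand, $c(g(t))$ is conjugate over $\C$ to
\[
b(t)=b+\sum_j\bigl(\lambda_j(g(t))-\lambda_j(g)\bigr)\Pi_j,
\]
where the $\Pi_j$ are the projections onto the generalized eigenspaces of $b$.
The linear equation $c(g(t))\gamma=\gamma\,b(t)$ for $\gamma\in\Mat_n(\C)$ has
constant rank, so it has a smooth solution with $\gamma(0)=1$. Differentiating
it gives
\begin{equation}\label{tangent}
X_{22}b-bX_{11}\in[\Mat_n(\C),b]+\sum_j\C\,\Pi_j.
\end{equation}

Suppose that $b$ is not cyclic. Then it has two Jordan blocks, of sizes $k$
and $l$, with the same eigenvalue $\lambda\ne0$. Let $d$ act by $l$ on the
first block, by $-k$ on the second, and by $0$ on all the others. Then $d$
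commutes with $b$, and $\tr(d\,\Pi_j)=0$ for every $j$. So $d$ is orthogonal
to the right-hand side of \eqref{tangent}. This says that
$\xi=\diag(-db,db)$ lies in $N_gY$. But $\tr(\xi^2)=2\lambda^2kl(k+l)\ne0$,
which contradicts (C2).
\end{proof}

Lemmas \ref{singular} and \ref{cyclic} together prove Theorem \ref{meets}.
Since the complement of $G^{\rm reg}$ is Zariski closed, Theorems \ref{exists}
and \ref{meets} have the following consequence.

\begin{corollary}\label{vanish}
An equivariant generalized function $T$ with $\Delta T\in\C T$ that vanishes
on $G^{\rm reg}$ is zero.
\end{corollary}

\section{Uniqueness of Shalika functionals}\label{end}

\begin{theorem}\label{symm}
Every equivariant generalized function $T$ on $G$ that is an eigenvector of
$\Delta$ satisfies $T\circ\sigma=T$.
\end{theorem}

\begin{proof}
The generalized function $T\circ\sigma$ is also equivariant, and has the same
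eigenvalue as $T$. By Corollary \ref{vanish}, applied to $T-T\circ\sigma$, it
is enough to show that the two agree on $G^{\rm reg}$.

The map $(s_1,b,s_2)\mapsto s_1m(b)s_2$ is a submersion from
$S\times\GL_n(F)\times S$ onto $\Omega$. By equivariance, it pulls $T$ back to
$\chi(s_1)\Theta(b)\chi(s_2)$ for some generalized function $\Theta$ on
$\GL_n(F)$. It then pulls $T\circ\sigma$ back to
$\chi(s_1)\Theta(b^\top)\chi(s_2)$. So we must show that
$\Theta(b^\top)=\Theta(b)$ on the set $R$ of invertible cyclic matrices.
Conjugation by $\diag(h,h)\in S$ takes $m(b)$ to $m(hbh^{-1})$, and hence
$\Theta$ is invariant under conjugation.

Let $\mathcal C\subset R$ be the $n$-dimensional manifold of invertible
companion matrices. Let $\kappa:R\to\mathcal C$ send $b$ to the companion
matrix of its characteristic polynomial. The map
\[
\rho:\GL_n(F)\times\mathcal C\to R,\qquad(h,b)\mapsto hbh^{-1},
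\]
is surjective. It is a submersion, because $d\kappa$ is the identity on
$T_b\mathcal C$ and vanishes on the space $[\Mat_n(F),b]$ of dimension
$n^2-n$. Since $\kappa\circ\rho$ is the projection to $\mathcal C$, the map
$\kappa$ is a submersion too. Invariance under conjugation gives
$\rho^*\Theta=1\otimes\Theta_0=\rho^*\kappa^*\Theta_0$ for a generalized
function $\Theta_0$ on $\mathcal C$. Therefore $\Theta|_R=\kappa^*\Theta_0$.
As $\kappa(b^\top)=\kappa(b)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorems \ref{symm} and \ref{GKcrit} give
\[
\dim\Hom_S(\pi,\chi)\cdot\dim\Hom_S(\widetilde\pi,\chi^{-1})\le1.
\]
The automorphism $\theta(g)=\sigma(g)^{-1}$ differs from the inverse transpose
by an inner automorphism. So $\pi\circ\theta\cong\widetilde\pi$ by Theorem
\ref{dual}. Moreover $\theta(S)=S$ and $\chi\circ\theta=\chi^{-1}$. The two
factors are therefore equal, and $\dim\Hom_S(\pi,\chi)\le1$.
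\end{proof}

\end{document}
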